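\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth and decay for the Boussinesq system]
{An elementary approach to large time growth and decay for the viscous Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Brandolese and Schonbek on the large time behavior of the three-dimensional viscous Boussinesq system. The lower bounds for the velocity, in the energy norm and in weighted $L^p$-norms, come from testing the equation against one dilated Gaussian vector field. Only upper bounds in $L^2$ are used. Hence the growth $\|u(t)\|_2\simeq t^{1/4}$, for an initial temperature with non-zero mean, holds for weak solutions with data of any size. When the mean vanishes, the decay of the energy is reduced to a scalar Riccati inequality. We also recover the far-field profiles of strong solutions.
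\end{abstract}

\maketitle

\section{Introduction}

We study a viscous incompressible fluid that fills $\R^3$ and is set in motion by differences of temperature. In the Boussinesq approximation, with all physical constants equal to one, the velocity $u$, the pressure $P$ and the temperature $\theta$ solve
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=\Delta\theta,\\
&\partial_tu+u\cdot\nabla u+\nabla P=\Delta u+\theta e_3,\qquad \nabla\cdot u=0,\\
&u|_{t=0}=u_0,\quad \theta|_{t=0}=\theta_0,
\end{aligned}
\right.
\end{equation}
where $e_3=(0,0,1)$.

Brandolese and Schonbek \cite{BS} discovered that the behavior of the kinetic energy is governed by the mean $m=\int\theta_0$. If $m\neq0$, their small and localized strong solutions satisfy
\begin{equation}\label{growth}
c\,t^{1/4}\le\|u(t)\|_2\le C\,t^{1/4}\qquad\text{for large }t,
\end{equation}
together with similar bounds in weighted $L^p$-spaces. If $m=0$, $\theta_0$ has a finite first moment and $\|\theta_0\|_1$ is small, the energy of their weak solutions tends to zero.

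In \cite{BS} the lower bounds are deduced from a pointwise expansion of $u$ in the region $|x|\gg\sqrt t$. Weng \cite{W} extended these results using a different integral formulation. The simplest earlier proof of \eqref{growth} that we know is due to Brandolese and Mouzouni \cite{BM}. They treat unweighted norms, for small data in $L^3\times L^1$ with a mild moment condition on $\theta_0$. (This includes some flows of infinite energy, which we do not consider.) They control the solution outside the balls $|x|\le A\sqrt t$ by an induction on the Picard iterates and a truncated Young inequality, and they analyze the linear term through a Duoandikoetxea--Zuazua decomposition.

Our purpose is to show that the lower bounds require no information on the spatial distribution of the solution. For an explicit solenoidal field $\Phi$ and any $A\ge1$, the $L^2$ upper bounds alone give
\[
\frac1t\int u(x,t)\cdot\Phi\Bigl(\frac{x}{A\sqrt t}\Bigr)dx=c_A\,m+O(A^{-1})+o(1)\qquad\text{as }t\to\infty,
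\]
with $c_A$ bounded below by a positive constant. The nonlinear terms are $O(A^{-1})$ simply because they are divergences, so that a derivative falls on the test field. Fixing a large $A$ and applying H\"older's inequality yields \eqref{growth} and all its weighted versions. No smallness or regularity is involved. In particular \eqref{growth} holds for weak solutions with large data, which to our knowledge is new.

A second simplification concerns the decay of weak solutions when $m=0$. In \cite{BS} this rests on an induction over the approximations and several bootstraps. We replace these by the inequality $N'\le CN^2t^{-5/4}$, where $N(t)$ is a constant plus $\int_0^t\|\theta\|_2$.

Several ingredients are borrowed. The idea that the linear term dominates at scales much larger than $\sqrt t$ underlies both \cite{BS} and \cite{BM}, and formula \eqref{dual} below is the dual form of the integral equation used in \cite{W,BM}. For the Navier--Stokes equations, lower bounds obtained from low frequencies go back to Schonbek \cite{S91}. The upper bounds use her Fourier splitting \cite{S85} and Nash's duality argument \cite{N}. The last two proofs of the paper, on far-field profiles and on small solutions, are condensed versions of the methods of \cite{BV,BB,BS} and \cite{M,BS}. They play no role in \eqref{growth}. No result of \cite{BS,BM,W} is used in our proofs.

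\subsection{Notations}
We write $\|\cdot\|_p$ for the $L^p$-norm, $\|\cdot\|=\|\cdot\|_2$, and $\|f\|_{L^p_r}=\|(1+|x|)^rf\|_p$. The space of solenoidal $L^2$ fields is $L^2_\sigma$, and $\P$ is the Leray projector. We set $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The heat kernel is $g_t$, and $E(x)=(4\pi|x|)^{-1}$. Integrals without limits are over $\R^3$, and $m=\int\theta_0$ throughout.

\subsection{Organization of the paper}
Section~\ref{s:main} contains the statements. Part (a) of each theorem deals with a general mean, and part (b) with $m=0$. Section~\ref{s:upper} proves the upper bounds for weak solutions, and Section~\ref{s:lower} proves all the lower bounds. Sections~\ref{s:profile} and~\ref{s:small} treat strong solutions. Two comments are collected in Section~\ref{s:remarks}.

\section{Statement of the main results}\label{s:main}

A \emph{finite energy solution} is a pair $(u,\theta)$, locally bounded on $[0,\infty)$ with values in $L^2_\sigma\times L^2$, such that for all $t>0$, in the sense of distributions,
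\begin{equation}\label{IE}
\begin{aligned}
\theta(t)&=e^{t\Delta}\theta_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(\theta u)\,ds,\\
u(t)&=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\P\nabla\cdot(u\otimes u)\,ds+\int_0^te^{(t-s)\Delta}\P(\theta e_3)\,ds.
\end{aligned}
\end{equation}
It is a \emph{weak solution} if it is also weakly continuous in $L^2$ and $\nabla u,\nabla\theta\in L^2(0,T;L^2)$ for all $T$.

\subsection{Results on weak solutions}
The first statement is \cite[Theorem~2.2]{BS}.

\begin{theorem}\label{t:upper}
Let $u_0\in L^2_\sigma$ and $\theta_0\in L^1\cap L^2$. There is a weak solution of \eqref{B} with the following properties.
\begin{enumerate}
\item[(a)] For all $t\ge0$,
\[
\|\theta(t)\|\le C(1+t)^{-3/4},\qquad\|u(t)\|\le C(1+t)^{1/4}.
\]
If $\theta_0\in L^p$ with $1\le p<\infty$, then $\|\theta(t)\|_p\le C(1+t)^{-\frac32(1-\frac1p)}$.
\item[(b)] (The case $m=0$.) There is an absolute constant $\varepsilon_0>0$ such that, if $\theta_0\in L^1_1$, $m=0$ and $\|\theta_0\|_1<\varepsilon_0$, then
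\[
\|\theta(t)\|\le C(1+t)^{-5/4},\qquad\lim_{t\to\infty}\|u(t)\|=0.
\]
If also $u_0\in L^{3/2}$, then $\|u(t)\|\le C(1+t)^{-1/4}$.
\end{enumerate}
\end{theorem}

The next theorem is the core of the paper. It applies to weak and strong solutions alike.

\begin{theorem}\label{t:lower}
Let $(u,\theta)$ be a finite energy solution, $r\ge0$ and $1\le p\le\infty$. Below, $c>0$ depends only on $p$ and $r$.
\begin{enumerate}
\item[(a)] Assume that $\theta_0\in L^1$, $m\ne0$, and that $\|u(t)\|\le Mt^{1/4}$ and $\|\theta(t)\|\le Mt^{-3/4}$ for large $t$. If $r+\frac3p<3$, then for large $t$
\[
\|u(t)\|_{L^p_r}\ge c\,|m|\Bigl(\frac{|m|}{|m|+M^2}\Bigr)^{3-r-\frac3p}\,t^{\frac12(r+\frac3p-1)}.
\]
\item[(b)] (The case $m=0$.) Assume that $\theta_0\in L^1_1$, $m=0$, $u_0\in L^{3/2}$, $\|u(t)\|\to0$ and $\int_0^\infty\|u\|\,\|\theta\|\,ds<\infty$. Set
\begin{equation}\label{mu}
\mu=\int y\,\theta_0(y)\,dy+\int_0^\infty\!\!\int\theta u\,dy\,ds.
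\end{equation}
If $r+\frac3p<4$, then $\|u(t)\|_{L^p_r}\ge c\,|\mu|\,t^{\frac12(r+\frac3p-2)}$ for large $t$.
\end{enumerate}
\end{theorem}

Taking $p=2$ and $r=0$, and combining the two theorems, we obtain the following.

\begin{corollary}
The weak solution of Theorem~\ref{t:upper} satisfies \eqref{growth} whenever $m\ne0$, whatever the size of the data. Under all the hypotheses of Theorem~\ref{t:upper}(b), it satisfies $ct^{-1/4}\le\|u(t)\|\le Ct^{-1/4}$ for large $t$, provided $\mu\neq0$.
\end{corollary}

\subsection{Results on strong solutions}
For $k\in\{0,1\}$, we say that a solution of \eqref{IE} satisfies $(H_k)$ if, for some $a>\frac{3+k}2$ and $b>3+k$, and for all $x\in\R^3$ and $t\ge0$,
\begin{equation}\label{H}
\begin{aligned}
|u(x,t)|&\le C(1+t)^{-\frac{1+k}2}\Bigl(1+\frac{|x|}{\sqrt{1+t}}\Bigr)^{-a},\\
|\theta(x,t)|&\le C(1+t)^{-\frac{3+k}2}\Bigl(1+\frac{|x|}{\sqrt{1+t}}\Bigr)^{-b},
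\end{aligned}
\end{equation}
and if moreover $m=0$ when $k=1$. These are exactly the hypotheses of parts (a) and (b) of \cite[Theorem~2.6 and Corollary~2.8]{BS}, where \eqref{H} is written with an infimum over an interpolation parameter. So that the growth result is proved here starting from the data, we include the construction of solutions satisfying $(H_0)$.

\begin{proposition}\label{p:small}
Let $\frac32<a<3$ and $b>3$. There is $\epsilon=\epsilon(a,b)>0$ with the following property. If $u_0$ is solenoidal, $u_0\in L^\infty_a$, $\theta_0\in L^\infty_b$, and
\[
\|\theta_0\|_1+\bigl\||x|^3\theta_0\bigr\|_\infty+\bigl\||x|u_0\bigr\|_\infty<\epsilon,
\]
then \eqref{IE} has a solution satisfying $(H_0)$ with these exponents.
\end{proposition}

For data leading to $(H_1)$ we refer to \cite[Proposition~2.5(b)]{BS}; that construction is not needed below. The next two statements are Theorem~2.6 and Corollary~2.8 of \cite{BS}, with explicit remainders and lower bounds.

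\begin{theorem}\label{t:profile}
Assume $(H_k)$ and fix $t_0>0$. There are $\delta,C>0$ such that the following holds for $t\ge t_0$ and $\lambda=|x|/\sqrt t\ge1$.
\begin{enumerate}
\item[(a)] If $k=0$, then
\[
u(x,t)=e^{t\Delta}u_0(x)+m\,t\,\nabla\partial_3E(x)+\mathcal R(x,t),
\]
with $|\mathcal R|\le Ct|x|^{-3}\lambda^{-\delta}$.
\item[(b)] (The case $m=0$.) If $k=1$, then
\[
u(x,t)=e^{t\Delta}u_0(x)-\sum_{j=1}^3\nabla\partial_3\partial_jE(x)\int_0^t\!\!\int y_j\theta(y,s)\,dy\,ds+\mathcal R(x,t),
\]
with $|\mathcal R|\le Ct|x|^{-4}(\lambda^{-\delta}+t^{-1/2})$.
\end{enumerate}
\end{theorem}

The role of $t_0$ is explained in Remark~\ref{r:t0}.

\begin{corollary}\label{c:twosided}
Assume $(H_k)$. Let $r\ge0$, $1\le p\le\infty$ and $r+\frac3p<\min\{a,3+k\}$.
\begin{enumerate}
\item[(a)] If $k=0$, then for large $t$
\[
\phi(|m|)\,(1+t)^{\frac12(r+\frac3p-1)}\le\|u(t)\|_{L^p_r}\le C(1+t)^{\frac12(r+\frac3p-1)},
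\]
where $\phi(z)=cz\bigl(z/(z+M^2)\bigr)^{3-r-3/p}$ for some constants $c,M>0$.
\item[(b)] (The case $m=0$.) If $k=1$, then $\widetilde m=\lim_{t\to\infty}\frac1t\bigl|\int_0^t\!\int y\,\theta\,dy\,ds\bigr|$ exists and equals $|\mu|$, and for large $t$
\[
c\,\widetilde m\,(1+t)^{\frac12(r+\frac3p-2)}\le\|u(t)\|_{L^p_r}\le C(1+t)^{\frac12(r+\frac3p-2)}.
\]
\end{enumerate}
\end{corollary}

\section{The mollified system and upper bounds for weak solutions}\label{s:upper}

We use Leray's classical construction \cite{L}. In both transport terms of \eqref{B}, replace the transporting field by $v=\omega_n*u$, where $(\omega_n)$ is a standard mollifier. The resulting system has a global solution, continuous in $L^2$ and smooth for $t>0$. A subsequence converges to a weak solution of \eqref{B}, strongly in $L^2_{\rm loc}$ of space-time and weakly in $L^2$ at every time. By lower semicontinuity of the norms, it suffices to prove Theorem~\ref{t:upper} for the approximations, uniformly in $n$. We denote them again by $(u,\theta)$.

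Since $\nabla\cdot v=0$, we have $\|\theta(t)\|_p\le\|\theta_0\|_p$ and
\begin{equation}\label{energy}
\frac d{dt}\|\theta\|^2+2\|\nabla\theta\|^2=0,\qquad
\frac d{dt}\|u\|^2+2\|\nabla u\|^2\le2\|u\|\,\|\theta\|.
\end{equation}
In particular,
\begin{equation}\label{ubound}
\|v(t)\|\le\|u(t)\|\le\|u_0\|+\int_0^t\|\theta(s)\|\,ds.
\end{equation}
We apply Fourier splitting in the following form.

\begin{lemma}\label{l:split}
Let $z$ be continuous in $L^2$ on $[0,t]$, with $\frac d{ds}\|z\|^2+2\|\nabla z\|^2\le2\|z\|f(s)$ for $s>0$. Then
\[
t^4\|z(t)\|^2\le C\int_0^t\Bigl(s^3\int_{|\xi|^2\le3/s}|\widehat z(\xi,s)|^2\,d\xi+s^5f(s)^2\Bigr)ds.
\]
\end{lemma}

\begin{proof}
Plancherel's theorem gives $2\|\nabla z\|^2\ge\frac6s\bigl(\|z\|^2-\int_{|\xi|^2\le3/s}|\widehat z|^2\bigr)$, and $2\|z\|f\le\frac2s\|z\|^2+sf^2$. Hence
\[
\frac d{ds}\|z\|^2+\frac4s\|z\|^2\le\frac6s\int_{|\xi|^2\le3/s}|\widehat z|^2\,d\xi+sf^2.
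\]
Multiply by $s^4$ and integrate.
\end{proof}

Taking $z=\theta$ and $f=0$, we find an absolute constant $C_0$ such that, for $k=0,1$,
\begin{equation}\label{nash}
\sup_{s\le t}|\widehat\theta(\xi,s)|\le K|\xi|^k\ \text{ for all }\xi
\quad\Longrightarrow\quad
\|\theta(t)\|\le C_0K\,t^{-\frac34-\frac k2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:upper}, part (a)]
We have $|\widehat\theta|\le\|\theta_0\|_1$, so \eqref{nash} gives
\begin{equation}\label{theta34}
\|\theta(t)\|\le C_0\|\theta_0\|_1t^{-3/4}.
\end{equation}
The bound for $u$ follows from \eqref{ubound}. The $L^1\to L^2$ estimate \eqref{theta34} holds for any smooth bounded solenoidal drift, hence also for the adjoint equation. Composing the two estimates on the two halves of $[0,t]$ gives $\|\theta(t)\|_\infty\le C\|\theta_0\|_1t^{-3/2}$. Now interpolate with $\|\theta(t)\|_1\le\|\theta_0\|_1$ for $t\ge1$, and use $\|\theta(t)\|_p\le\|\theta_0\|_p$ for $t\le1$.
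\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}, part (b)]
Set
\[
N(t)=N_0+\int_0^t\|\theta(s)\|\,ds,\qquad N_0=1+\|u_0\|+\bigl\||x|\theta_0\bigr\|_1^{1/2}.
\]
Then $\|v\|\le\|u\|\le N$ and $\|\theta\|=N'$. Since $m=0$, we have $|\widehat{\theta_0}(\xi)|\le N_0^2|\xi|$, and Duhamel's formula gives
\begin{equation}\label{thetahat}
|\widehat\theta(\xi,t)|\le|\xi|\Bigl(N_0^2+\int_0^tNN'\,ds\Bigr)\le|\xi|\,N(t)^2.
\end{equation}
As $N$ is nondecreasing, \eqref{nash} yields the Riccati inequality
\begin{equation}\label{riccati}
N'(t)=\|\theta(t)\|\le C_0N(t)^2\,t^{-5/4}.
\end{equation}
Take $\varepsilon_0=(8C_0)^{-2}$ and $t_1=(16C_0N_0)^4$. By \eqref{theta34},
\[
N(t_1)\le N_0+4C_0\varepsilon_0t_1^{1/4}=2N_0.
\]
Integrating \eqref{riccati}, we get for $t\ge t_1$
\[
\frac1{N(t)}\ge\frac1{N(t_1)}-4C_0t_1^{-1/4}\ge\frac1{4N_0}.
\]
Thus $N\le4N_0$ at all times. So $\|u\|$ is bounded, and \eqref{riccati} gives the decay of $\theta$.

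By \eqref{thetahat} and Duhamel's formula for $u$,
\[
|\widehat u(\xi,s)|\le e^{-s|\xi|^2}|\widehat{u_0}(\xi)|+32N_0^2\,s|\xi|.
\]
Lemma~\ref{l:split}, with $z=u$ and $f=\|\theta\|\le Cs^{-5/4}$, now gives
\[
\|u(t)\|^2\le Ct^{-4}\int_0^ts^3\|e^{s\Delta}u_0\|^2\,ds+Ct^{-1/2}.
\]
The right-hand side is independent of $n$ and tends to zero. If $u_0\in L^{3/2}$, then $\|e^{s\Delta}u_0\|^2\le Cs^{-1/2}$ and it is $O(t^{-1/2})$.
\end{proof}

\section{Lower bounds}\label{s:lower}

Let $(u,\theta)$ be a finite energy solution. By the first equation of \eqref{IE} and Fubini's theorem,
\[
\int_0^te^{(t-s)\Delta}\theta(s)\,ds=t\,e^{t\Delta}\theta_0-\int_0^t(t-s)\,e^{(t-s)\Delta}\nabla\cdot(\theta u)\,ds.
\]
Insert this in the second equation and pair the result with $\varphi(x/R)$, where $\varphi$ is a solenoidal Schwartz field and $R>0$. Writing $\psi(x,s)=(e^{(t-s)R^{-2}\Delta}\varphi)(x/R)$, we obtain
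\begin{equation}\label{dual}
\int u(x,t)\cdot\varphi(x/R)\,dx=I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=\int u_0\cdot\psi(x,0)\,dx,&I_2&=t\int\theta_0\,\psi_3(x,0)\,dx,\\
I_3&=\int_0^t\!\!\int u\otimes u:\nabla\psi\,dx\,ds,&I_4&=\int_0^t(t-s)\int\theta u\cdot\nabla\psi_3\,dx\,ds.
\end{align*}
Note that $|\nabla\psi|\le\|\nabla\varphi\|_\infty/R$. With $\frac1p+\frac1{p'}=1$, H\"older's inequality gives
\begin{equation}\label{holder}
\Bigl|\int u(x,t)\cdot\varphi(x/R)\,dx\Bigr|\le R^{3-r-\frac3p}\,\bigl\||x|^{-r}\varphi\bigr\|_{p'}\,\|u(t)\|_{L^p_r}.
\end{equation}
The norm $\||x|^{-r}\varphi\|_{p'}$ is finite if $r+\frac3p<3$. When $\varphi(0)=0$, it is finite if $r+\frac3p<4$.

Our test field is
\[
\Phi=\nabla\partial_3g_1-(\Delta g_1)e_3.
\]
It is solenoidal and even, and $\widehat{\Phi_3}=(\xi_1^2+\xi_2^2)e^{-|\xi|^2}\ge0$. By Fourier inversion there is $c_0>0$ such that, for $0\le s\le1$ and every unit vector $\ell$,
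\begin{equation}\label{c0}
e^{s\Delta}\Phi_3(0)\ge c_0,\qquad-(\ell\cdot\nabla)^2e^{\Delta}\Phi_3(0)\ge c_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:lower}, part (a)]
Take $\varphi=\Phi$ and $R=A\sqrt t$, with $A\ge1$ fixed, and let $t\to\infty$. First,
\[
|I_1|\le\|u_0\|\,\|\Phi\|\,R^{3/2}=o(t).
\]
Next, by dominated convergence,
\[
I_2/t\to m\,e^{A^{-2}\Delta}\Phi_3(0).
\]
Finally, for an absolute constant $C_1$,
\[
|I_3|+|I_4|\le\frac{\|\nabla\Phi\|_\infty}R\int_0^t\bigl(\|u\|^2+t\|u\|\,\|\theta\|\bigr)ds\le\frac{C_1M^2}A\,t+o(t).
\]
Choose $A=1+2C_1M^2/(c_0|m|)$. By \eqref{dual} and \eqref{c0}, the left-hand side of \eqref{holder} is at least $c_0|m|t/3$ for large $t$. Therefore
\[
\|u(t)\|_{L^p_r}\ge c\,|m|\,t\,(A\sqrt t)^{r+\frac3p-3},
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}, part (b)]
We may assume $\mu\ne0$. Take $R=\sqrt t$ and $\varphi=\ell\cdot\nabla\Phi$ with $\ell=\mu/|\mu|$. Then $\varphi$ is odd, so $\varphi(0)=0$. Put $\chi=e^\Delta\varphi_3$.

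We have $|I_1|\le\|u_0\|_{3/2}\|\varphi\|_3\sqrt t$, while $I_1=O(1)$ if $u_0$ is integrable. By density, $I_1=o(\sqrt t)$. Also $|I_3|\le Ct^{-1/2}\int_0^t\|u\|^2\,ds=o(\sqrt t)$. Since $m=0$, $\theta_0\in L^1_1$ and $\theta u\in L^1(\R^3\times\R^+)$, dominated convergence gives
\begin{align*}
\frac{I_2}{\sqrt t}&=\int\theta_0(y)\,\sqrt t\,\Bigl[\chi\Bigl(\frac y{\sqrt t}\Bigr)-\chi(0)\Bigr]dy
\ \longrightarrow\ \nabla\chi(0)\cdot\int y\,\theta_0\,dy,\\
\frac{I_4}{\sqrt t}&=\int_0^t\!\!\int\Bigl(1-\frac st\Bigr)\theta u\cdot\bigl(\nabla e^{(1-\frac st)\Delta}\varphi_3\bigr)\Bigl(\frac y{\sqrt t}\Bigr)dy\,ds
\ \longrightarrow\ \nabla\chi(0)\cdot\int_0^\infty\!\!\int\theta u.
\end{align*}
The two limits add up to $\mu\cdot\nabla\chi(0)$, which is at most $-c_0|\mu|$ by \eqref{c0}. So the left-hand side of \eqref{holder} is at least $c_0|\mu|\sqrt t/2$ for large $t$, and the assertion follows.
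\end{proof}

\section{Sharp rates and asymptotic profiles of strong solutions}\label{s:profile}

Assume $(H_k)$. The change of variables $x=\sqrt{1+t}\,y$ in \eqref{H} gives
\begin{equation}\label{norms}
\begin{aligned}
\|u(t)\|_{L^p_r}&\le C(1+t)^{\frac12(r+\frac3p-1-k)}&&\text{if }r+\tfrac3p<a,\\
\|\theta(t)\|_{L^p_r}&\le C(1+t)^{\frac12(r+\frac3p-3-k)}&&\text{if }r+\tfrac3p<b.
\end{aligned}
\end{equation}
In particular the solution has finite energy. Integrating the first equation of \eqref{IE} against $1$, and against $y$ when $k=1$, we get
\begin{equation}\label{moments}
\int\theta(y,t)\,dy=m,\qquad\int y\,\theta(y,t)\,dy=\int y\,\theta_0\,dy+\int_0^t\!\!\int\theta u\,dy\,ds.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:twosided}]
The upper bounds are in \eqref{norms}. With $p=2$ and $r=0$, the same estimates read $\|u\|\le C(1+t)^{\frac14-\frac k2}$ and $\|\theta\|\le C(1+t)^{-\frac34-\frac k2}$. When $k=1$, we also have $u_0\in L^{3/2}$ and $\theta_0\in L^1_1$, because $a>2$ and $b>4$. So Theorem~\ref{t:lower} applies in both cases. (If $k=0$ and $m=0$, the lower bound is trivial.) Finally, for $k=1$, \eqref{moments} shows that $\int y\,\theta(y,t)\,dy\to\mu$, whence $\widetilde m=|\mu|$.
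\end{proof}

The kernel of $e^{t\Delta}\P$ is $\K(x,t)=g_t(x)I+\int_t^\infty\nabla^2g_s(x)\,ds$, as one sees on the Fourier side, and $E=\int_0^\infty g_s\,ds$. From $|\nabla^jg_s(x)|\le C(|x|+\sqrt s)^{-3-j}$ and $g_t(x)\le Ct|x|^{-5}$ we deduce
\begin{equation}\label{kernel}
|\nabla^j\K(x,t)|\le C(|x|+\sqrt t)^{-3-j},\qquad|\K(x,t)-\nabla^2E(x)|\le Ct|x|^{-5}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
We treat both parts together. Decreasing $a$ and $b$, we may assume that $2a=3+k+\delta$ and $b=3+k+2\delta$ with $0<\delta<1$. Note that $1+s\le Ct$ for $s\le t$, since $t\ge t_0$.

\smallskip\noindent
\emph{The nonlinear term.} Its kernel is $O(|x|^{-4})$ where $|y|\le|x|/2$, and has $L^1$-norm $O((t-s)^{-1/2})$. Where $|y|\ge|x|/2$, we have $|u(y,s)|^2\le Ct^{a-1-k}|x|^{-2a}$. So this term is bounded by
\[
C|x|^{-4}\int_0^t\|u\|^2\,ds+Ct^{a-\frac12-k}|x|^{-2a}
\le Ct|x|^{-3-k}\,t^{-k/2}\bigl(\lambda^{k-1}+\lambda^{-\delta}\bigr),
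\]
and can be included in $\mathcal R$.

\smallskip\noindent
\emph{The buoyancy term.} Let $Q(y)$ be the Taylor polynomial of degree $k$, at $y=0$, of $y\mapsto\nabla\partial_3E(x-y)$. By \eqref{moments}, the profile in the statement is $\int_0^t\!\int Q\theta\,dy\,ds$. It remains to estimate
\[
\int_0^t\!\!\int|D|\,|\theta|\,dy\,ds,\qquad D=\K(x-y,t-s)e_3-Q(y).
\]

In the region $|x-y|\ge|x|/2$ we have
\[
|D|\le Ct|x|^{-5}+C|x|^{-3}(|y|/|x|)^{k+\delta}.
\]
This follows from \eqref{kernel}, using Taylor's formula if $|y|\le|x|/2$, and bounding $\nabla\partial_3E(x-y)$ and $Q(y)$ separately otherwise. By \eqref{norms}, $\|\theta(s)\|_1\le C(1+s)^{-k/2}$ and $\|\theta(s)\|_{L^1_{k+\delta}}\le Ct^{\delta/2}$. So this region contributes at most $Ct|x|^{-3-k}(\lambda^{k-2}+\lambda^{-\delta})$.

In the region $|x-y|\le|x|/2$ we have $|\theta(y,s)|\le Ct^\delta|x|^{-b}$ and $|Q(y)|\le C|x|^{-3}$. As $\sqrt t\le|x|$,
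\[
|D|\le C(|x-y|+\sqrt{t-s})^{-3}\le C(t-s)^{-\delta/2}|x-y|^{\delta-3}.
\]
So this region contributes at most $Ct^{1+\delta/2}|x|^{\delta-b}=Ct|x|^{-3-k}\lambda^{-\delta}$.
\end{proof}

\section{Strong solutions with small data}\label{s:small}

\begin{proof}[Proof of Proposition~\ref{p:small}]
Let $(h,\alpha,\beta)$ be either $(0,1,3)$ or $(1,a,b)$, and put $\rho_h(x,t)=|x|+\sqrt{h+t}$. Define $Z_h=X_h\times Y_h$ through the norms
\begin{align*}
\|u\|_{X_h}&=\sup_{x,t}\,(h+t)^{\frac{1-\alpha}2}\rho_h^\alpha|u|,\\
\|\theta\|_{Y_h}&=\sup_t\|\theta(t)\|_1+\sup_{x,t}\,(h+t)^{\frac{3-\beta}2}\rho_h^\beta|\theta|.
\end{align*}
Elements of $Z_1$ satisfy \eqref{H} with $k=0$.

Fix $x$ and $0\le s<t$. Write $\tau=t-s$, $T=h+t$, $\rho=\rho_h(x,t)$, $d(y)=|x-y|+\sqrt\tau$ and $\gamma=\max\{\alpha,2\}$. For $u$ and $\theta$ of norm one, we claim that
\begin{align}
\int d^{-4}|u(y,s)|\,dy&\le C\tau^{-1/2}\,T^{\frac{\alpha-1}2}\rho^{-\alpha},\label{e1}\\
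\int g_{2\tau}(x-y)|\theta(y,s)|\,dy&\le CT^{\frac{\beta-3}2}\rho^{-\beta},\label{e2}\\
\int d^{-3}|\theta(y,s)|\,dy&\le C\tau^{\frac{\gamma-3}2}\rho^{-\gamma}.\label{e3}
\end{align}
All three follow from $\rho\le\rho_h(y,s)+d(y)$. For \eqref{e1} and \eqref{e2}, on the set $\rho_h(y,s)\ge\rho/2$ use the pointwise bounds on $u$ and $\theta$ and integrate the kernel. On the complement, $d\ge\rho/2$ and $|y|\le\rho$. There use $\int_{|y|\le\rho}|y|^{-\alpha}dy=C\rho^{3-\alpha}$ and $\rho\ge\sqrt\tau$ for \eqref{e1}, and $g_{2\tau}(x-y)\le C\tau^{(\beta-3)/2}d^{-\beta}$ and $\|\theta\|_1\le1$ for \eqref{e2}. For \eqref{e3}, write $d^{-3}\le\tau^{(\gamma-3)/2}d^{-\gamma}$. Then use $\|\theta\|_1\le1$ where $d\ge\rho/2$, and $|\theta|\le C\rho^{-3}$ elsewhere.

Denote the three integrals in \eqref{IE}, in their order of appearance, by $\widetilde B(u,\theta)$, $B(u,u)$ and $L\theta$. Recall \eqref{kernel}, and note that $|\nabla g_\tau|\le C\tau^{-1/2}g_{2\tau}$ and $\|v(s)\|_\infty\le s^{-1/2}\|v\|_{X_0}$. Integrating \eqref{e1}--\eqref{e3} in $s$, we get
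\begin{gather*}
\|B(v,u)\|_{X_h}\le C\|v\|_{X_0}\|u\|_{X_h},\qquad
\|\widetilde B(v,\theta)\|_{Y_h}\le C\|v\|_{X_0}\|\theta\|_{Y_h},\\
\|L\theta\|_{X_h}\le C\|\theta\|_{Y_h}.
\end{gather*}
The $L^1$ part of the second estimate is Young's inequality, and the third estimate uses $T\le\rho^2$. At $s=0$, \eqref{e1} and \eqref{e2} also control $e^{t\Delta}u_0$ and $e^{t\Delta}\theta_0$, because $g_t(x-y)\le C\sqrt t\,d^{-4}$ and $g_t\le Cg_{2t}$.

Substituting the first equation of \eqref{IE} into $L\theta$ puts the system in the form $w=w_0+\mathcal B(w,w)$ for $w=(u,\theta)$, where $\mathcal B$ is bilinear and
\[
\|w_0\|_{Z_0}\le C\epsilon,\qquad w_0\in Z_1,\qquad\|\mathcal B(w',w)\|_{Z_h}\le C\|w'\|_{Z_0}\|w\|_{Z_h}.
\]
For small $\epsilon$, the Picard iterates $w_n$ converge in $Z_0$, with norms $O(\epsilon)$. They then satisfy $\|w_{n+1}\|_{Z_1}\le\|w_0\|_{Z_1}+\frac12\|w_n\|_{Z_1}$, so their limit belongs to $Z_1$.
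\end{proof}

\section{Additional remarks and comments}\label{s:remarks}

\begin{remark}[on Theorem~\ref{t:profile}]\label{r:t0}
The limit $|x|/\sqrt t\to\infty$ in \cite[Theorem~2.6(a)]{BS} has to be understood with $t$ bounded away from zero, as in our statement. Indeed, take $u_0=0$ and let $\theta_0$ be a small smooth bump, radial about a point $x_0\ne0$. At a fixed $x\neq0$ outside its support, $u(x,t)/t\to m\nabla\partial_3E(x-x_0)$ as $t\to0$. In general this differs from $m\nabla\partial_3E(x)$.
\end{remark}

\begin{remark}[on Corollary~\ref{c:twosided}]
As observed in \cite{BS}, the condition $r+\frac3p<3$ in part (a) cannot be relaxed when $p<\infty$. Assume $(H_0)$, $m\ne0$ and $u_0\in L^\infty_{a'}$ for some $a'>3$. For fixed $t>0$ we have $e^{t\Delta}u_0=O(|x|^{-a'})$, while $|\nabla\partial_3E(x)|\ge(4\pi)^{-1}|x|^{-3}$. Theorem~\ref{t:profile} then gives $|u(x,t)|\ge c|m|t|x|^{-3}$ for large $|x|$. Hence $\|u(t)\|_{L^p_r}=\infty$ whenever $1\le p<\infty$ and $r+\frac3p\ge3$.
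\end{remark}

\end{document}
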